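\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\hc}{{\mathfrak h}}
\newcommand{\case}[2]{\smallskip\noindent\textsc{Case #1.} \emph{#2}}

\title{Nearly Cubic Uniquely Hamiltonian Graphs\\ without a Computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goedgebeur, Meersman, and Zamfirescu, building on work of Entringer and Swart and of Royle, showed that a nearly cubic graph of order $n$ with exactly one hamiltonian cycle exists iff $n \ge 18$ is even. Their proof rests on exhaustive graph generation. We prove the theorem by hand. The examples come from two vertex-deleted Petersen graphs. For the lower bound, parity arguments remove the short cycles of a smallest example, after which the problem concerns a cubic graph on at most six vertices. We also obtain their result that the smallest example of girth~4 has order~20.
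\end{abstract}

\section{Introduction}

By a theorem of Smith, reported by Tutte~\cite{Tu} in 1946, no cubic graph is \emph{uniquely hamiltonian}, i.e.\ has exactly one hamiltonian cycle. Thomason~\cite{Th} extended this to graphs whose degrees are all odd. Entringer and Swart~\cite{ES} found that little more can be said. They considered \emph{nearly cubic} graphs, in which two vertices have degree~4 and the others have degree~3, and gave a uniquely hamiltonian one of each even order $n \ge 22$. A computer search led Royle~\cite{Ro} to an example on 18 vertices, and showed that no smaller uniquely hamiltonian graph has minimum degree at least~3. Goedgebeur, Meersman, and Zamfirescu then used their generation algorithm to complete the picture.

\begin{theorem}[{\cite[Theorem~3.2]{GMZ}}]\label{main}
The orders of nearly cubic uniquely hamiltonian graphs are precisely the even integers $n \ge 18$.
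\end{theorem}

The difficulty lies in excluding the orders below 18. As far as we know, this has only been done by exhaustive search. The proof below uses no computation and no catalogue of graphs. It takes for granted only that the Petersen graph is non-hamiltonian, and that $K_4$, $K_{3,3}$, and the prism are the simple cubic graphs on at most six vertices. The computer census that accompanies the theorem in~\cite{GMZ} is not reproved; see Section~\ref{remarks}.

Several ingredients have a history. The parity argument is Thomason's, and our rearrangements of paths are variants of P\'osa's rotations. Exchanging cubic vertices and triangles is standard, and is used in~\cite{GMZ}. Klocker, Fleischner, and Raidl~\cite{KFR} restricted the structure of a smallest example in order to prune a search among planar graphs. Pieces of the Petersen graph are familiar building blocks in this subject, see for instance Brinkmann and De Pauw~\cite{BD}, and Wind~\cite{Wi} joins two larger blocks by four edges much as we do.

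Section~\ref{tools} collects three counting lemmas. We construct the examples in Section~\ref{examples} and describe an example of minimum order in Section~\ref{minimum}. The lower bound is proved in Sections~\ref{covers}--\ref{common}.

\section{Counting hamiltonian cycles}\label{tools}

Graphs are loopless and have at least three vertices. We allow parallel edges, which only strengthens the lower bound; our examples are simple. The number of hamiltonian cycles of $F$ is $h(F)$.

\begin{lemma}[Thomason~\cite{Th}]\label{parity}
Let $pq$ be an edge of a graph in which all vertices other than $p$ and $q$ have odd degree. Then $pq$ lies on an even number of hamiltonian cycles. In particular, a uniquely hamiltonian graph has at least two vertices of even degree.
\end{lemma}

\begin{proof}
Consider a hamiltonian path starting at $p$ with the edge $pq$ and ending at $z$. There is an even number of unused edges at $z$. Those going to $p$ close a hamiltonian cycle. Any other one, say $zt$, gives another such path if we add it and delete the edge following $t$. This relation between paths is symmetric, so the total number of closing edges is even.
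\end{proof}

In the next two lemmas $F$ has at least five vertices. Let $T = ua_1a_2$ be an induced triangle of $F$ with $a_1,a_2$ cubic. We write $F/T$ for the graph obtained by contracting $T$ to a vertex. We write $F^-$ for the graph obtained by contracting $a_1a_2$ to a vertex $y$ and merging the two edges from $y$ to $u$.

\begin{lemma}\label{triangle}
\begin{enumerate}
\item[(i)] Every hamiltonian cycle of $F/T$ using an edge formerly incident with $a_1$ or $a_2$ extends to one of $F$. If $u$ is cubic, then $h(F) = h(F/T)$.
\item[(ii)] The hamiltonian cycles of $F$ containing $a_1ua_2$ correspond bijectively to those of $F^- - u$, and the others to those of $F^-$. Thus $h(F) = h(F^-) + h(F^- - u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Any two vertices of $T$ are joined by exactly one hamiltonian path of $T$, which gives (i). For (ii), replace $a_1ua_2$ by $y$ if the cycle contains this path. Otherwise the cycle contains $a_1a_2$, which we contract. Both operations can be undone in exactly one way.
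\end{proof}

Let $abcd$ be an induced 4-cycle of $F$ with $a$ and $c$ cubic. To \emph{fold} it is to identify $a$ with $c$ and $b$ with $d$, merging its four edges into one. The two new vertices have degrees $3$ and $\deg b + \deg d - 3$.

\begin{lemma}\label{fold}
If $F'$ is the folded graph, then $h(F) = h(F') + 2N$, where $N$ counts the pairs of disjoint paths, one from $a$ to $c$ and one from $b$ to $d$, which span $F$ and use no edge of $abcd$. In particular, $h(F') = h(F)$ whenever $h(F) \le 1$.
\end{lemma}

\begin{proof}
A hamiltonian cycle of $F$ uses an edge of $abcd$ at $a$ and one at $c$. The cycles using three edges of $abcd$ correspond to the hamiltonian cycles of $F'$ through the merged edge. Those using just $abc$ (just $adc$) correspond to the hamiltonian cycles of $F'$ with two unmerged edges formerly at $d$ (at $b$). In every remaining hamiltonian cycle of either graph, the edges outside $abcd$ form two paths which span $F$ and pair up $a,b,c,d$. The pairings $ab|cd$ and $ad|bc$ give one cycle in each graph. The pairing $ac|bd$ gives two in $F$ and none in $F'$.
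\end{proof}

\section{Results}

\subsection{The examples}\label{examples}

Let $L$ consist of a hexagon $y_0y_1\ldots y_5$ and three vertices $x_0,x_1,x_2$, with $x_i$ adjacent to $y_i$ and $y_{i+3}$. This is the Petersen graph minus a vertex.

\begin{lemma}\label{piece}
\begin{enumerate}
\item[(i)] No hamiltonian path of $L$ joins two of $x_0,x_1,x_2$.
\item[(ii)] Exactly one hamiltonian path of $L$ joins $y_0$ and $x_1$.
\item[(iii)] If two disjoint paths with ends $y_0,x_0,x_1,x_2$ span $L$, then one of them joins $y_0$ and $x_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (i) holds because the Petersen graph is non-hamiltonian. A path as in (ii) begins with $y_0x_0y_3$. It therefore ends with $y_2y_1x_1$, and must be $y_0x_0y_3y_4y_5x_2y_2y_1x_1$. Suppose (iii) fails. Then $x_0y_3$ is used and, by symmetry, so is $y_0y_1$. Now $y_5$ needs the edge $y_5x_2$, so $y_2$ needs $y_1y_2y_3$. Thus $y_0y_1y_2y_3x_0$ is one of the paths, a contradiction.
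\end{proof}

Take two copies $L,L'$ and add the edges
$$y_0x_1', \qquad x_1y_0', \qquad x_0x_2', \qquad x_2x_0'.$$
The resulting graph $G_{18}$ is nearly cubic. A hamiltonian cycle uses two or four of the new edges. If it used four, then by (iii) its paths from $y_0$ to $x_0$ and from $x_1'$ to $x_2'$ would close a shorter cycle. So it uses two, and by (i) these are $y_0x_1'$ and $x_1y_0'$. By (ii), $h(G_{18}) = 1$.

Replacing cubic vertices by triangles, one at a time, now gives every even order $n \ge 18$ by Lemma~\ref{triangle}(i). Odd orders are excluded by the degree sum.

\subsection{An example of minimum order}\label{minimum}

From now on $G$ is a nearly cubic uniquely hamiltonian graph of minimum order $n$. Its hamiltonian cycle is $\hc$, and its 4-valent vertices are $u$ and $v$.

\begin{lemma}\label{short}
The graph $G$ is simple, and $u,v$ are non-adjacent. Every path $uwv$ lies on $\hc$, and every path $uabv$ has $ua$ or $bv$ on $\hc$.
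\end{lemma}

\begin{proof}
Lemma~\ref{parity} shows that $uv$ cannot be an edge of $\hc$. Applied to $G - uv$, it shows that $uv$ cannot be any other edge. If one of two parallel edges lies on $\hc$, we can exchange them; otherwise both their ends are 4-valent. So $G$ is simple.

If $uw \notin \hc$, apply Lemma~\ref{parity} to the edge $wv \in \hc$ in $G - uw$; the case $wv \notin \hc$ is symmetric. If $ua, bv \notin \hc$, apply it to the edge $ab \in \hc$ in $G - ua - bv$.
\end{proof}

\begin{lemma}\label{cycles}
Every triangle of $G$ consists of $u$ or $v$ and its two neighbours on $\hc$. Moreover, $G$ has no $4$-cycle, and $n \ge 11$.
\end{lemma}

\begin{proof}
A triangle of cubic vertices could be contracted, against minimality. For a triangle $ua_1a_2$, the graph $G^-$ has only one vertex of even degree, so $h(G^-) \ne 1$. Lemma~\ref{triangle}(ii) then gives
\begin{equation}\label{zero}
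h(G^-) = 0, \qquad h(G^- - u) = 1, \qquad a_1ua_2 \subset \hc.
\end{equation}
Two triangles with a common edge would now force $n = 4$, so every 4-cycle is induced. It has two opposite cubic vertices, as $uv \notin E(G)$. Folding it gives a smaller uniquely hamiltonian graph which is nearly cubic or has only odd degrees, and both are impossible. Finally, at least six vertices are at distance~2 from $u$.
\end{proof}

\begin{lemma}\label{withtriangle}
Suppose $u$ lies in a triangle $T$. Then $u$ and $v$ have no common neighbour, and every path $uabv$ has $bv \in \hc$. If $v$ also lies in a triangle, there is no such path.
\end{lemma}

\begin{proof}
The edges leaving $T$ at its cubic vertices lie on $\hc$. If $f$ is one of them, then by Lemma~\ref{triangle}(i) exactly one hamiltonian cycle of $G/T$ contains $f$.

A common neighbour $w$ lies in $T$ by Lemmas~\ref{short} and~\ref{cycles}, so $f = wv$ violates Lemma~\ref{parity} in $G/T$. Next consider a path $uabv$ with $bv \notin \hc$. Then $ua \in \hc$, so $a \in T$, and $f = ab$ violates Lemma~\ref{parity} in $G/T - bv$. Finally, let $v$ lie in a triangle too. Then any path $uabv$ has $ua, bv \in \hc$, so $ab$ joins the two triangles. It violates Lemma~\ref{parity} once both are contracted.
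\end{proof}

Let $G^*$ arise from $G$ by applying the operation $F \mapsto F^-$ to each triangle. If $G$ is triangle-free, then $G^* = G$. Otherwise $G^*$ is non-hamiltonian, by~\eqref{zero} and Lemma~\ref{triangle}(ii).

\begin{lemma}\label{girth}
The graph $G^*$ has girth at least $5$.
\end{lemma}

\begin{proof}
A shorter cycle would come from a pentagon of $G$ through one contracted edge, or from a cycle of length at most~6 through two. In the latter case, Lemma~\ref{withtriangle} shows that the cycle is a hexagon. Routing it through $u$ and $v$ gives an 8-cycle contained in $\hc$, whereas $n \ge 11$.

So let $ua_1a_2$ be a triangle and $x_1a_1a_2x_2z$ a pentagon. By Lemma~\ref{cycles}, none of $x_1,x_2,z$ is equal or adjacent to $u$. By Lemma~\ref{withtriangle}, $x_1,x_2 \ne v$. Also $z \ne v$, as otherwise $\hc$ would contain the hexagon $ua_1x_1vx_2a_2$. Fold the induced 4-cycle $x_1yx_2z$ of $G^-$ to obtain $F'$. By~\eqref{zero} and Lemma~\ref{fold}, applied to both $G^-$ and $G^- - u$, we have $h(F') = 0$ and $h(F' - u) = 1$.

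The vertex formed from $y$ and $z$ is a cubic neighbour of $u$. Expanding it into an edge whose ends are both adjacent to $u$, we get a nearly cubic graph $F$ of order $n - 2$ with $F^- = F'$. By Lemma~\ref{triangle}(ii), $h(F) = 1$, against minimality.
\end{proof}

\subsection{Covers}\label{covers}

Assume for a contradiction that $n \le 16$. If $u$ and $v$ have no common neighbour, put $H = G^* - u - v$. If they have a common neighbour $w$, then $G^* = G$; we put $H = G - u - v - w$ and let $c$ be the third neighbour of $w$. In both cases let $A$ and $B$ be the sets of vertices of $H$ adjacent in $G^*$ to $u$ and to $v$, respectively. We call their elements \emph{ports}. The ports and $c$ are 2-valent in $H$. The other vertices of $H$ are cubic and form a set $X$ of even size $n - 10 \le 6$.

By Lemma~\ref{girth}, each vertex of $H$ has at most one neighbour in $A$ and at most one in $B$. Both $A$ and $B$ are independent, and $c$ neither is a port nor is adjacent to one. An edge between $A$ and $B$ is a \emph{link}. The links form a matching, whose size we denote by $k$. A port on no link is \emph{single}, and a vertex of $X$ with neighbours in both $A$ and $B$ is \emph{mixed}. Note that
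\begin{equation}\label{count}
2|A| - k \text{ vertices of $X$ have a neighbour in $A$, and } 2|B| - k \text{ have one in $B$.}
\end{equation}

Let $S$ be the subgraph of $H$ on $A \cup B \cup X$ formed by the edges incident with ports. Along its paths and cycles the ports alternate between $A$ and $B$. By the girth, each cycle of $S$ contains at least four ports.

Suppressing the 2-valent vertices of $H$ gives a cubic graph $Y$ on $X$. An edge of $Y$ is \emph{plain} if it is an edge of $H$. It is \emph{marked} if it carries a single port or a link, and in the latter case it is \emph{double}. The only other edge is the one carrying $c$, if $c$ exists. By the girth, $Y$ has no loop, and one of any two parallel edges is double. The other cannot carry a single port, as some end would have two neighbours in $A$ or in $B$. Hence
\begin{equation}\label{parallel}
\text{of two parallel edges of $Y$, one is double and the other is double or carries $c$.}
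\end{equation}

A \emph{cover} is a pair of disjoint paths spanning $H$. One must be an $A$--$B$ path, i.e.\ have one end in $A$ and the other in $B$. The second must also be an $A$--$B$ path if $c$ does not exist, and must join $c$ to a port if it does.

\begin{observation}\label{goal}
If $G$ has a triangle or $c$ exists, then $H$ has no cover. Otherwise $H$ has exactly one cover, and every link contains one of its four ends.
\end{observation}

\begin{proof}
If $c$ exists, a cover extends to a hamiltonian cycle of $G$ through $wc$, whereas $uwv \subset \hc$. If not, the covers correspond to the hamiltonian cycles of $G^*$. The last claim is Lemma~\ref{short}.
\end{proof}

Most of our covers come from the next lemma, which also holds with $A$ and $B$ exchanged. We write $x^-$ and $x^+$ for the predecessor and successor of $x$ on a path.

\begin{lemma}\label{split}
Let $Q$ be a hamiltonian path of $H$ ending in $B$. Suppose that it starts at $c$ if $c$ exists, and in $A$ otherwise.
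\begin{enumerate}
\item[(i)] If $Q$ traverses a link from $B$ to $A$, deleting this link leaves a cover.
\item[(ii)] Let $xy$ be a plain edge outside $Q$, where $x$ precedes $y$ and $y$ is mixed. Suppose that $x$ is mixed, or $x^+ \in B$, or both $x^+ \in A$ and $y^- \in B$. Then $Q + xy$ contains a cover through $xy$. Its ends are those of $Q$, a port adjacent to $x$, and a port adjacent to $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (i) is clear. In (ii), both $x^+$ and $y^-$ are ports, and we delete two edges of $Q + xy$. If one of $x^+,y^-$ is in $A$ and the other in $B$, delete $xx^+$ and $y^-y$. If both are in $B$, then $y^+ \in A$; delete $xx^+$ and $yy^+$. If both are in $A$, then $x$ is mixed and $x^- \in B$; delete $x^-x$ and $y^-y$.
\end{proof}

\subsection{The 4-valent vertices have no common neighbour}

We may assume $|A| \le |B|$. By Lemma~\ref{withtriangle}, $k \le 2$ if $G$ has one triangle and $k = 0$ if it has two. Together with~\eqref{count}, this leaves
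$$(|A|,|B|,k) \in \{ (3,3,0),\ (3,4,2),\ (4,4,2),\ (4,4,3),\ (4,4,4) \}.$$
Here $|X| = 6$, except that $|X| = 4$ is possible when $k = 4$. The number of marked edges is $|A| + |B| - k$.

\case{1}{The triple is $(3,3,0)$ or $(4,4,2)$.}
All of $X$ is mixed, so $S$ is a 2-factor of $H$ with at most two cycles. We find a hamiltonian $A$--$B$ path using at most one of the three plain edges.

If $S$ has two cycles, the shorter one has at most seven vertices and hence no chord. So a plain edge joins the cycles, and we go round each of them in the appropriate direction. If $S$ is a single cycle containing a link, we delete that link. Otherwise $S$ is a 12-cycle visiting $X$ in the order $x_1,\ldots,x_6$. Some plain edge joins indices of different parity, and by the girth it is $x_ix_{i+3}$. We add it and delete the edges of $S$ following $x_i$ and $x_{i+3}$.

By Lemma~\ref{split}(ii), two plain edges outside this path give two different covers. This contradicts Observation~\ref{goal}.

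\smallskip

In the remaining cases $Y$ has at most five marked edges. It suffices to find any cover if the triple is $(3,4,2)$, and a cover whose ends miss some link if $k \ge 3$.

\case{2}{The triple is $(3,4,2)$ or $k \ge 3$, and $Y$ is simple.}
Each of $K_4$, $K_{3,3}$, and the prism has three hamiltonian cycles such that every edge is omitted by exactly one of them. Let $Z$ be a hamiltonian cycle of $Y$ omitting as few marked edges as possible. Then it omits at most one. We also view $Z$ as a cycle of $H$.

Suppose $Z$ omits no marked edge. If $k \ge 3$, it traverses two links in the same direction, and deleting them leaves a cover whose ends miss a third. If $k = 2$, deleting one link leaves a hamiltonian $A$--$B$ path. Only two vertices of $X$ are not mixed, so Lemma~\ref{split}(ii) applies to one of the three chords of $Z$.

Suppose $Z$ omits a double edge. Its link, together with $Z$ minus another link, is a cover whose ends meet only two links.

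Finally, suppose $Z$ omits a single port $\ell$. Then $Z$ has four marked and two plain edges. Dropping the convention $|A| \le |B|$, we may assume $\ell \in A$. Now $Z$ contains at most one single port of $A$. If $k = 3$, its only single port lies in $B$.

The neighbours $x,x'$ of $\ell$ are not consecutive on $Z$ in $Y$, and each is on at most one marked edge of $Z$. So the plain edges of $Z$ are $xz$ and $x'z'$, say, and both $x$ and $x'$ have a neighbour in $B$ on $Z$. Going round $Z$ gives hamiltonian $A$--$B$ paths
$$Q = \ell x z \ldots \qquad \text{and} \qquad Q' = \ell x' z' \ldots.$$
If either traverses a link from $B$ to $A$, Lemma~\ref{split}(i) gives a cover whose ends meet at most two links. We may thus assume that both traverse every link from $A$ to $B$. In particular, they orient $Z$ in the same way.

The vertices $z,z'$ are then distinct, and each is followed by a port. The other two vertices $m,m'$ of $X$ are mixed. The two plain chords of $Z$ match up $z,z',m,m'$. If $zz'$ were one of them, replacing $xz$ and $x'z'$ in $Z$ by $x\ell x'$ and $zz'$ would give a hamiltonian cycle omitting no marked edge. So we may take the chords to be $zm$ and $z'm'$.

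A port of $A$ immediately preceding $m$ or $m'$ is single. Hence one of these vertices, say $m$, is preceded by a port of $B$, and Lemma~\ref{split}(ii) applies to $Q$ and $zm$. This settles $k = 2$.

If $k = 3$, both $m$ and $m'$ are preceded by ports of $B$. The single port of $B$ therefore follows $z$ or $z'$, say $z$. The cover obtained from $Q$ and $zm$ has both single ports among its ends, so its ends miss a link.

\case{3}{The triple is $(3,4,2)$ or $k \ge 3$, and $Y$ is not simple.}
By~\eqref{parallel}, $H$ contains a hexagon $D = xa_1b_1ya_2b_2$ with $a_i \in A$ and $b_i \in B$. The third neighbours $x'$ of $x$ and $y'$ of $y$ lie in $X \setminus D$.

Suppose first that the triple is $(3,4,2)$. All of $X$ has neighbours in $B$, so the rest of $S$ is a path $zbx_1ax_2b'z'$ with $a \in A$ and $b,b' \in B$. Two of the four plain edges lie in $H - D$. By the girth they are among $x_1z'$, $x_2z$, and $zz'$. If they are $x_1z'$ and $x_2z$, then
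$$a\,x_1z'b'x_2z\,b \qquad \text{and} \qquad D - a_1b_1$$
form a cover. Otherwise they are, by symmetry, $x_1z'$ and $zz'$, so that $\{x',y'\} = \{x_2,z\}$. In the first path above, replace $x_2z$ by $x'xa_1b_1yy'$, and take $a_2b_2$ as the second path.

Now let $k \ge 3$, so that $G^* = G$, and consider the cover given by $\hc$. Suppose it contains both $xa_1$ and $yb_1$. As the link $a_1b_1$ contains an end, both $a_1$ and $b_1$ are ends. As $k \ge 3$, exactly one of $a_2,b_2$ is an end. Then $a_2b_2xa_1$ or $b_2a_2yb_1$ is a path of the cover, although neither is an $A$--$B$ path. Likewise, the cover does not contain both $xb_2$ and $ya_2$. Exchanging $A$ and $B$ if necessary, we conclude that $\hc$ contains $x'xa_1b_1vb_2a_2yy'$. In particular, $x' \ne y'$.

Form $F$ from $G - D$ by adding an edge $f = x'y'$ and identifying $u$ and $v$ to a vertex $z$. Each hamiltonian cycle of $F$ through $f$ extends to one of $G$, as follows.
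\begin{itemize}
\item If both its edges at $z$ go to $A$, replace $z$ by $u$ and $f$ by $x'xa_1b_1vb_2a_2yy'$. The case of $B$ is symmetric.
\item Otherwise, replace $z$ by $ua_1b_1v$ and $f$ by $x'xb_2a_2yy'$.
\end{itemize}
A third link forms a triangle with $z$, for which $F^-$ is cubic. The cycle $\hc$ gives a hamiltonian cycle of $F$ through $f$ with no edge from $z$ to $B$, and hence one of $F^-$ by Lemma~\ref{triangle}(ii). Lemma~\ref{parity} provides a second one through $f$. So $h(G) \ge 2$, a contradiction.

\subsection{The 4-valent vertices have a common neighbour}\label{common}

Now $|A| = |B| = 3$, and it suffices to find any cover. The path $P = \hc - u - w - v$ is a hamiltonian $A$--$B$ path of $H$. Every link contains an end of $P$ by Lemma~\ref{short}, so $k \le 2$. By~\eqref{count}, $|X| = 6$ unless $k = 2$. We shall use the following fact.

\smallskip

\noindent $(*)$ \emph{If an end $a_1$ of $P$ is followed on $P$ by a port $b_1$, then the neighbour $s$ of $a_1$ in $X$ is not adjacent to $c$.}

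\smallskip

\noindent Indeed, otherwise $P - a_1b_1 - sc + a_1s$ is a cover, whichever of $s$ and $c$ comes first on $P$.

\case{1}{$k = 0$.}
All of $X$ is mixed, and $S$ is a 12-cycle. Start at $c$, step to $S$, and go round it. Lemma~\ref{split}(ii) applies to this path and any plain edge.

\case{2}{$k = 1$.}
We first note that $Y$ is simple. Otherwise, by~\eqref{parallel}, there is a pentagon $csabt$ in which $ab$ is the link. Then $ab \notin P$ by $(*)$, so $P = asctb$, which is too short.

Next, some neighbour of $c$ is not mixed. A mixed neighbour of $c$ is joined to a port by an edge outside $P$, and that port must be an end of $P$. If both neighbours were mixed, these two edges would be the edges outside $P$ at the two ends. The link would then lie on $P$, contradicting $(*)$.

By symmetry, let $e$ be a neighbour of $c$ with no neighbour in $A$. Let $e'$ be the vertex of $X$ with no neighbour in $B$. By~\eqref{count}, all other vertices of $X$ are mixed. So $S$ consists of a path $R$ from $e$ to $e'$, trivial if $e = e'$, and at most one cycle. If there is a cycle and $e \ne e'$, then $R$ has exactly two ports. The graph $Y$ has four unmarked edges, and each mixed vertex is on one of them.

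Suppose that $e = e'$, or that an unmarked edge joins $e$ and $e'$. Then a plain edge $g$ joins two mixed vertices, and another plain edge joins $e'$ to a mixed vertex $m$.
\begin{itemize}
\item If $S$ has a cycle, then $m$ is on it, as $Y$ is simple. Go from $c$ along $R$ to $e'$, step to $m$, and go round the cycle.
\item If not, go from $c$ along $R$ to $m$, step to $e'$, and go back along $R$ as far as possible.
\end{itemize}
Either path is hamiltonian, ends at a port, and avoids $g$. So Lemma~\ref{split}(ii) applies.

Otherwise every mixed vertex is joined by an unmarked edge to $e$ or $e'$, and the two such edges at $e'$ are plain. If $S$ has a cycle, then $R$ has no inner vertex in $X$, as $Y$ is simple. So $R = ebae'$ with $b \in B$ and $a \in A$. Continue $cebae'$ to the cycle and go round it in the direction that ends in $B$. Then Lemma~\ref{split}(i) applies.

If $S = R$, let $m$ be the first vertex of $X$ after $e$ on $R$. As $Y$ is simple, $me'$ is a plain edge. Go from $c$ along $R$ to $m$, step to $e'$, and go back along $R$ to the port following $m$. If $R$ begins with $ebam$, this path ends in $B$, and Lemma~\ref{split}(i) applies. If $R$ begins with $ebm$, the path ends in $A$, and on it $e'$ is followed by a port of $A$. Then Lemma~\ref{split}(ii), with $A$ and $B$ exchanged, applies to the other plain edge at $e'$.

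\case{3}{$k = 2$.}
Each link contains exactly one end of $P$, so
$$P = a_1b_1\,p_1 \ldots p_r\,a_2b_2, \qquad a_1,a_2 \in A, \quad b_1,b_2 \in B.$$
Here $p_1,\ldots,p_r$ are the vertices of $X$ in order, and between them lie $c$ and the single ports $a \in A$ and $b \in B$. The edges outside $P$ form a perfect matching of $X \cup \{a_1,b_2\}$. Let $s$ and $t$ be the partners of $a_1$ and $b_2$. By the girth, $s,t \notin \{p_1,p_r\}$. Put $W = H - \{a_1,b_1,a_2,b_2\}$.

\smallskip

\noindent $(**)$ \emph{No hamiltonian path of $W$ joins $c$ to $p_1$, $p_r$, $s$, or $t$.}

\smallskip

\noindent Indeed, such a path extended by one link forms a cover with the other link.

If $p_1$ is matched to $p_r$, then $W$ is hamiltonian. By $(**)$, neither neighbour of $c$ is among $p_1,p_r,s,t$. These neighbours are then matched to each other, giving a triangle. Hence $p_1$ and $p_r$ have partners $i$ and $j$ with $r = 6$ and $\{s,t,i,j\} = \{p_2,\ldots,p_5\}$.

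By $(*)$, $c$ is adjacent to neither $s$ nor $t$. Also $c^+ \ne i$, as otherwise the path $c \ldots p_1 i \ldots p_6$ contradicts $(**)$. So $c^+ \in \{j,p_6\}$ and, symmetrically, $c^- \in \{i,p_1\}$. If $c^- = i$ and $c^+ = j$, then $W - c$ has two disjoint cycles on only eight vertices, against the girth. By symmetry we may therefore assume $c^- = p_1$ and $c^+ = p_2 = j$.

Now $p_5 \ne t$ by~\eqref{parallel}. Also, $a$ does not lie between $p_5$ and $p_6$, as $p_6$ is adjacent to $a_2$.

If $p_5 = s$, consider the path $c\,p_1b_1a_1p_5 \ldots p_2p_6$, which runs backwards along $P$ from $p_5$ to $p_2$. If $b$ lies between $p_5$ and $p_6$, append $b$ and take $a_2b_2$ as the second path of a cover. Otherwise append $a_2b_2$ and use Lemma~\ref{split}(i).

If $p_5 = i$, continue $c\,p_1p_5$ round the cycle $p_2 \ldots p_6p_2$ in either direction. By $(**)$, both neighbours of $p_5$ on this cycle are ports. So $P$ contains $p_4ap_5bp_6$, whence $s = p_3$ and $t = p_4$. Then
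$$c\,p_2p_3a_1 \qquad \text{and} \qquad b_1p_1p_5\,b\,p_6a_2b_2p_4\,a$$
form a cover.

\smallskip

Every case has led to a contradiction, so $n \ge 18$. This proves Theorem~\ref{main}. \qed

\subsection{Remarks on girth and enumeration}\label{remarks}

The same lemmas give a further statement of~\cite[Theorem~3.2]{GMZ}.

\begin{theorem}
The minimum order of a nearly cubic uniquely hamiltonian graph of girth~$4$ is $20$.
\end{theorem}

\begin{proof}
An example of order 18 has minimum order, so it has no 4-cycle by Lemma~\ref{cycles}. For order 20, delete $x_0$ and the edge $y_0x_1'$ from $G_{18}$. Add a 4-cycle $y_0\alpha\beta\gamma$ on three new vertices, and the edges $\alpha y_3$, $\beta x_1'$, $\gamma x_2'$. This graph is nearly cubic, has girth~4, and folds to $G_{18}$. A pair of paths counted by $N$ in Lemma~\ref{fold} would fold to two disjoint cycles spanning $G_{18}$, one through $x_0x_2'$ and one through $y_0x_1'$. This contradicts Lemma~\ref{piece}(iii). So $N = 0$, and the graph is uniquely hamiltonian.
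\end{proof}

Goedgebeur, Meersman, and Zamfirescu also report that there are $1$, $20$, $337$, and $4592$ examples of orders $18$, $20$, $22$, and $24$, respectively, and that the one of order 18 has girth~5. It follows that $G_{18}$ is Royle's graph, and that girth~3 first occurs at order~20. We have neither used nor reproved these enumerative facts, which still rest on their computation.

\end{document}
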